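\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{A short proof of Tuza-type bounds for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending Tuza's conjecture on triangles, Aharoni and Zerbib conjectured that the $(r-1)$-cover number $\tau$ and the $(r-1)$-matching number $\nu$ of an $r$-uniform hypergraph satisfy $\tau\le\ceil{(r+1)/2}\nu$. For the binomial random hypergraph with arbitrary edge probability, Basit and Galvin proved that this holds with high probability when $r\in\{3,4,5\}$. For $r\ge6$ they obtained $\tau\le Cr\nu$ with $C<1$, where $C$ can be taken close to $1/2$ for large $r$.

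We give a short, elementary proof of these results that needs no branching processes, no nibble and no computer calculation. It also gives the conjectured inequality for random hypergraphs when $r=6$ and when $r$ is large, where in fact $\tau=O(r/\log r)\,\nu$.
\end{abstract}

\section{Introduction}

If a graph has at most $m$ edge-disjoint triangles, then all of its triangles can be destroyed by deleting at most $3m$ edges. Tuza~\cite{tuza} conjectured that $2m$ edges suffice. Haxell~\cite{haxell} lowered the factor $3$ to $66/23$, and there has been further progress recently (see e.g.~\cite{wang1}). For the random graph $G(n,p)$ and any $p=p(n)$, the conjecture holds w.h.p.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} by work of Kahn and Park~\cite{kp} and of Bennett, Cushman and Dudek~\cite{bcd}.

Basit and Galvin~\cite{bg} carried the method of Kahn and Park over to a hypergraph form of the conjecture. Our purpose is to give a much simpler proof of their main results.

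\subsection{Notation and definitions}

An \emph{$r$-graph} $G$ is a family of $r$-subsets of $[n]$, called edges. We call the $(r-1)$-subsets of $[n]$ \emph{faces}, and write $\partial A$ for the set of the $r$ faces inside an $r$-set $A$. A \emph{matching} is a set of edges no two of which share a face. A \emph{cover} is a set of faces that meets $\partial A$ for every $A\in G$. Let $\nu(G)$ be the largest size of a matching and $\tau(G)$ the smallest size of a cover; in~\cite{az,bg} these are denoted by $\nu^{(r-1)}(G)$ and $\tau^{(r-1)}(G)$.

\begin{conj}[Aharoni--Zerbib~\cite{az}]\label{conj:az}
Every $r$-graph $G$ satisfies $\tau(G)\le\ceil{\frac{r+1}{2}}\nu(G)$.
\end{conj}

Taking $G$ to be the family of triangles of a graph recovers Tuza's conjecture. Parker~\cite{parker} proved Conjecture~\ref{conj:az} when $\nu(G)\le3$, and Wang~\cite{wang2} proved it with $\tau$ replaced by its fractional relaxation. Earlier fractional results appear in~\cite{bmssz,gs}.

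A \emph{Tur\'an system} is a cover of the complete $r$-graph on $[n]$. For $r\ge1$, let $t_r\le1$ be the least number such that for every $n\ge r$ there is a Tur\'an system of size at most $t_r\binom n{r-1}$. Thus $\tau(G)\le t_r\binom n{r-1}$ for every $r$-graph $G$ on $[n]$.

\subsection{Results and organization}

Fix $r\ge3$, and let $H=H_r(n,p)$ contain each $r$-subset of $[n]$ independently with probability $p=p(n)$. The results we wish to reprove are the following.

\begin{thm}[Basit--Galvin~\cite{bg}]\label{thm:bg}
There are a constant $C<1$ and, for each $\varepsilon>0$, a number $r_0(\varepsilon)$ such that for every $p=p(n)$, w.h.p.
\[
\tau(H)\le
\begin{cases}
\ceil{\frac{r+1}{2}}\nu(H)&\text{if } 3\le r\le5,\\
Cr\,\nu(H)&\text{if } r\ge6,\\
(\frac12+\varepsilon)r\,\nu(H)&\text{if } r\ge r_0(\varepsilon).
\end{cases}
\]
\end{thm}

We prove two statements that together are somewhat stronger.

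\begin{thm}\label{thm:small}
If $3\le r\le6$, then for every $p=p(n)$, w.h.p.\ $\tau(H)\le\ceil{\frac{r+1}{2}}\nu(H)$.
\end{thm}

\begin{thm}\label{thm:large}
If $r\ge6$, then for every $p=p(n)$, w.h.p.
\[
\tau(H)\le\frac{r}{1+\frac1{20}\ln r}\,\nu(H).
\]
\end{thm}

The factor $(1+\frac1{20}\ln r)^{-1}$ is below $0.92$ for $r\ge6$ and tends to $0$, so Theorem~\ref{thm:bg} follows with $C=0.92$.

\begin{remark}
The proof also gives Conjecture~\ref{conj:az} for $H$, w.h.p., when $r\ge4000$ (Remark~\ref{rmk:4000}). We do not settle the intermediate values of $r$. Nor have we optimized Theorem~\ref{thm:large}: for particular moderate $r$, the computer-assisted constants reported in~\cite{bg} are smaller.
\end{remark}

Put
\[
k=r-1,\qquad N=\binom nk,\qquad \alpha(x)=1-(1+kx)^{-1/k}.
\]
The function $\alpha$ is increasing and concave on $[0,\infty)$, with $\alpha(0)=0$. Our main step obtains both a matching and a cover from one analysis of a greedy process.

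\begin{thm}\label{thm:greedy}
If $np\to d\in(0,\infty)$, then w.h.p.
\[
\nu(H)\ge\Big(\frac{\alpha(d)}r-o(1)\Big)N
\qquad\text{and}\qquad
\tau(H)\le\big(\alpha(d/r)+o(1)\big)N.
\]
\end{thm}

The bound on $\nu$ is due to Basit and Galvin. Following~\cite{kp}, which in turn draws on Spencer~\cite{spencer}, they couple neighborhoods in $H$ with a Galton--Watson tree and solve a recursion on the tree. We work instead with an exact equation for the probability that a given set of faces is still unused. Such systems of rate equations are standard in the study of random sequential adsorption~\cite{evans}, and the short-time iteration we apply to them is a classical device of kinetic theory (see~\cite{spohn}). The cover is the output of Pitt's randomized vertex cover algorithm~\cite{pitt}. Since the same function $\alpha$ appears in both bounds, their ratio turns out to be monotone in $d$, and it has to be evaluated at only one point.

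For large $d$ we cover $H$ by a Tur\'an system.

\begin{thm}\label{thm:turan}
We have $t_r\le1/2$ for $r\ge3$, $t_r\le5/16$ for $r\ge5$, and $t_r\le8/r$ for $r\ge1$.
\end{thm}

These bounds are known, and we include their short proofs. The second is Giraud's~\cite{giraud}. The third is Pikhurko's~\cite{pikhurko}, with a weaker constant (see also~\cite{gkpw}). His construction appeared after the work of Basit and Galvin, and it is what brings the ratio $\tau/\nu$ down to $o(r)$.

Theorems~\ref{thm:greedy} and~\ref{thm:turan} suffice unless $r\in\{3,5\}$, where a bounded interval of values of $d$ remains. There we discard the unneeded part of a Tur\'an system. This idea comes from~\cite{kp} and was extended in~\cite{bg}; a crude version, proved in the same way for both values of $r$, is enough.

\begin{thm}\label{thm:prune}
Let $(r,t)$ be $(3,\frac12)$ or $(5,\frac5{16})$. If $np\to d\in(0,\infty)$, then w.h.p.
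\[
\tau(H)\le\Big(1-\frac{15}{16}e^{-d/2}+o(1)\Big)tN.
\]
\end{thm}

Say that a constant $K$ \emph{works at} $d\in[0,\infty]$ if $\tau(H)\le K\nu(H)$ w.h.p.\ whenever $np\to d$. The last ingredient turns the estimates above into a few numerical comparisons.

\begin{prop}\label{prop:ranges}
Let $K>1$ and $a,b\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $r\alpha(a/r)<K\alpha(a)$, then $K$ works on $[0,a]$.
\item[(ii)] If $rt_r<K\alpha(b)$, then $K$ works on $[b,\infty]$.
\item[(iii)] If $K$ works on $[0,\infty]$, then for every $p=p(n)$, w.h.p.\ $\tau(H)\le K\nu(H)$.
\end{enumerate}
\end{prop}

\paragraph{Conventions}
Asymptotic notation refers to $n\to\infty$ with $r$ fixed, and implicit constants may depend on $r$. The letter $A$ denotes an $r$-set and $\sigma$ a face.

\paragraph{Outline}
Section~\ref{sec:tools} states the one inequality that we quote. Section~\ref{sec:process} analyzes the greedy process, and Section~\ref{sec:greedy} deduces Theorem~\ref{thm:greedy}. Theorems~\ref{thm:turan} and~\ref{thm:prune} are proved in Section~\ref{sec:covers}, and Proposition~\ref{prop:ranges} in Section~\ref{sec:ranges}. Appendices~\ref{app:small} and~\ref{app:large} contain all of the arithmetic needed for Theorems~\ref{thm:small} and~\ref{thm:large}.

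\section{Probabilistic tools}\label{sec:tools}

\begin{thm}[McDiarmid~{\cite[Lemma 1.2]{mcdiarmid}}]\label{thm:mcd}
Let $X$ be a function of $m$ independent random variables, and suppose that changing one variable changes $X$ by at most $1$. Then $\Pr(|X-\E X|\ge z)\le2\exp(-2z^2/m)$ for all $z>0$.
\end{thm}

Adding an edge changes $\nu$ and $\tau$ by at most $1$. Taking $m=\binom nr$ and $z=n^{r/2+1/4}=o(N)$, we see that w.h.p.
\begin{equation}\label{eq:conc}
\nu(H)=\E\nu(H)+o(N)\qquad\text{and}\qquad\tau(H)=\E\tau(H)+o(N).
\end{equation}

\section{A marking process}\label{sec:process}

Fix $j\in\{1,r\}$. Give each $r$-set $A$ an exponential \emph{arrival time} of mean $n$ and a uniformly random $j$-element subset $J(A)$ of $\partial A$, all independently. At time $0$ every face is \emph{free}. If all faces of $A$ are free when $A$ arrives, then $A$ is \emph{accepted}, and the faces in $J(A)$ become \emph{marked} and are never free again. Otherwise the arrival has no effect.

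For a set $S$ of faces, let $f_S(x)$ be the probability that all members of $S$ are free at time $x$. Put $\lambda=j/r$ and
\[
q(x)=1-\alpha(\lambda x),\qquad\text{so that}\qquad q(0)=1,\quad q'=-\lambda q^{k+1}.
\]

\begin{lemma}\label{lem:process}
For every integer $s\ge1$ and every $x\ge0$,
\[
\delta_s(x):=\limsup_{n\to\infty}\,\max_{|S|=s}\,\big|f_S(x)-q(x)^s\big|=0.
\]
\end{lemma}

\begin{proof}
An $r$-set that has arrived has a marked face, whether or not it was accepted. So if all faces of $A$ are free at time $x$, then $A$ has not yet arrived. Given the past, it arrives at rate $1/n$, and $J(A)$ is still uniform. Hence the set of free faces is a finite Markov chain, and
\begin{equation}\label{eq:rate}
f_S'(x)=-\frac1n\sum_{A}\Pr\big(J(A)\cap S\ne\emptyset\big)\,f_{S\cup\partial A}(x).
\end{equation}

Let $|S|=s$, and let $\mathcal A$ be the family of $r$-sets with exactly one face in $S$. Two distinct faces lie in at most one common $r$-set, so at most $\binom s2$ of the $r$-sets have more than one face in $S$. As each face lies in $n-k$ of the $r$-sets, $|\mathcal A|=sn+O_s(1)$. For $A\in\mathcal A$ the probability in~\eqref{eq:rate} is $\lambda$, and $|S\cup\partial A|=s+k$. Since $(q^s)'=-\lambda sq^{s+k}$, it follows that
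\[
(f_S-q^s)'=-\frac\lambda n\sum_{A\in\mathcal A}\big(f_{S\cup\partial A}-q^{s+k}\big)+O_s(1/n),
\]
uniformly in $S$ and $x$. Integrate from $x_0$ to $x_0+h$, take the maximum over $S$, and let $n\to\infty$. The differences are bounded by $1$ in absolute value, so the reverse Fatou lemma gives
\begin{equation}\label{eq:iterate}
\delta_s(x_0+h)\le\delta_s(x_0)+s\int_0^h\delta_{s+k}(x_0+y)\,dy\qquad(x_0,h\ge0).
\end{equation}

Suppose that $\delta_s(x_0)=0$ for all $s$, as is the case for $x_0=0$. Applying~\eqref{eq:iterate} $m$ times and then using $\delta_{s+mk}\le1$, we get
\[
\delta_s(x_0+h)\le s(s+k)\cdots\big(s+(m-1)k\big)\frac{h^m}{m!}.
\]
As $m\to\infty$, the ratio of consecutive bounds tends to $kh$, so the bounds tend to $0$ if $h\le1/(2k)$. Thus every $\delta_s$ vanishes on $[x_0,x_0+1/(2k)]$. Repeating this step reaches any $x\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

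The $r$-sets that arrive by time $x_n=-n\ln(1-p)$ have the distribution of $H$, and $x_n\to d$. By~\eqref{eq:rate} we have $|f_{\{\sigma\}}'|\le1$, so Lemma~\ref{lem:process} gives $f_{\{\sigma\}}(x_n)\to q(d)$, uniformly in $\sigma$. The expected number of marked faces at time $x_n$ is therefore
\[
\big(\alpha(jd/r)+o(1)\big)N.
\]
When $j=r$, the accepted sets form a matching of $H$, and each accounts for exactly $r$ marked faces. When $j=1$, we use instead that the marked faces form a cover of $H$. This proves both bounds in expectation, and~\eqref{eq:conc} finishes the proof.\qed

\section{Proofs of Theorems~\ref{thm:turan} and~\ref{thm:prune}}\label{sec:covers}

\subsection{Covers for 3-graphs and 5-graphs}\label{sec:35}

Let $(r,t)$ be $(3,\frac12)$ or $(5,\frac5{16})$. Given a family $T$ of faces, call an $r$-set \emph{critical} if exactly one of its faces is in $T$. We construct a random $T$ with the following properties.
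\begin{enumerate}
\item[(a)] Each face belongs to $T$ with probability $t$.
\item[(b)] Every $r$-set has an odd number of faces in $T$.
\item[(c)] Given that $\sigma\in T$, the number of critical sets containing $\sigma$ is $\Bin(n-k,\frac12)$.
\end{enumerate}
Properties (a) and (b) show that $t_3\le1/2$ and $t_5\le5/16$.

Color the vertices red or blue by independent fair coins. For $r=3$, let $T$ consist of the monochromatic pairs. Then (a) and (b) are clear. For (c), note that if $\sigma\in T$, then $\sigma\cup\{v\}$ is critical exactly when $v$ has the other color.

For $r=5$ we use Giraud's construction~\cite{giraud}. Give each pair $xy$ an independent fair bit $g(xy)$. If $y,y'$ have one color and $x$ has the other, the \emph{parity} of $x$ relative to $y,y'$ is $g(xy)+g(xy')\bmod2$. Let $T$ consist of the monochromatic $4$-sets, and of the $4$-sets with color split $2+2$ whose four red--blue pairs have an even sum of bits. The last condition says that the two vertices of either color have equal parity relative to the other two.

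Property (a) holds since $\frac18+\frac38\cdot\frac12=\frac5{16}$. A $5$-set with split $5+0$ has five faces in $T$, and one with split $4+1$ has one. A $5$-set with split $3+2$ has three faces in $T$ if the three vertices of the majority color have equal parity relative to the other two, and one face otherwise. This proves (b).

For (c), condition on the colors and bits inside $\sigma\in T$. The events that $\sigma\cup\{v\}$ is critical, for $v\notin\sigma$, are then independent. If $\sigma$ is monochromatic, the event is that $v$ has the other color. If not, then whichever color $v$ has, the event is that its parity differs from the common parity of the two vertices of $\sigma$ of that color. In both cases the probability is $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:prune}]
By (c), Theorem~\ref{thm:mcd} and a union bound, w.h.p.\ every $\sigma\in T$ lies in $n/2+O(n^{2/3})$ critical sets. Since $\E|T|=tN$, we may fix such a $T$ with $|T|\le(t+o(1))N$. Only now do we sample $H$.

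Let $T_0$ be the set of members of $T$ that lie in a critical edge of $H$. Then $T_0$ covers all critical edges, and uniformly for $\sigma\in T$,
\[
\Pr(\sigma\notin T_0)=(1-p)^{n/2+o(n)}=e^{-d/2}+o(1).
\]
A critical set contains only one member of $T$. Hence these events are independent of one another and of the non-critical edges of $H$.

By (b), a non-critical $r$-set has at least three faces in $T$. The probability that it is an edge of $H$ not covered by $T_0$ is thus at most $p(e^{-3d/2}+o(1))$. Each $\sigma\in T$ lies in $n/2+o(n)$ non-critical sets, so there are at most $(1+o(1))|T|n/6$ of them in all. Adding to $T_0$ one face of each uncovered edge, we obtain
\[
\E\tau(H)\le\Big(1-e^{-d/2}+\frac d6e^{-3d/2}+o(1)\Big)|T|.
\]
Now use $de^{-d}/6\le1/(6e)<1/16$ and~\eqref{eq:conc}.
\end{proof}

\subsection{Larger arity}

The following is Pikhurko's recursion~\cite{pikhurko}.

\begin{lemma}\label{lem:rec}
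If $1\le\ell<r$ and $0\le\theta\le1$, then $t_r\le\theta+(1-\theta)^\ell\,t_{r-\ell}$.
\end{lemma}

\begin{proof}
Let $U$ contain each $(\ell-1)$-subset of $[n]$ independently with probability $\theta$. Independently, apply a uniformly random permutation of $[n]$ to a smallest cover of the complete $(r-\ell)$-graph, and call the result $W$. Each $(r-\ell-1)$-set lies in $W$ with probability at most $t_{r-\ell}$. Listing sets in increasing order, put a face into $T$ if
\begin{itemize}
\item its first $\ell-1$ elements form a member of $U$, or
\item its first $\ell$ elements contain no member of $U$, and its other elements form a member of $W$.
\end{itemize}
Each face lies in $T$ with probability at most $\theta+(1-\theta)^\ell t_{r-\ell}$.

It remains to check that $T$ is a Tur\'an system. Split an $r$-set $A$ into the set $A_1$ of its first $\ell$ elements and the rest, $A_2$. If $A_1\setminus\{v\}\in U$ for some $v\in A_1$, then $A\setminus\{v\}$ meets the first condition. Otherwise choose $v\in A_2$ with $A_2\setminus\{v\}\in W$; then $A\setminus\{v\}$ meets the second.
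\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Taking $\ell=1$ and $\theta=0$ gives $t_r\le t_{r-1}$, so the first two bounds follow from Section~\ref{sec:35}. The third is trivial for $r\le8$. For $r>8$, take $\ell=\lfloor r/2\rfloor$ and $\theta=4/r$. Then $(1-\theta)^\ell\le e^{-2(r-1)/r}<1/4$, and $t_{r-\ell}\le16/r$ by induction. Hence $t_r\le4/r+4/r$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ranges}}\label{sec:ranges}

(i) Suppose first that $np\to0$. Let $Z$ be the proportion of edges of $H$ that share a face with another edge, with $Z=0$ if $H$ is empty. An $r$-set shares a face with fewer than $rn$ others. Given $|H|$, the edge set is uniformly distributed, so $\E\big[Z\bigm||H|\big]\le rn|H|/\binom nr$. Therefore $\E Z\le rnp\to0$. Since $\nu(H)\ge(1-Z)|H|\ge(1-Z)\tau(H)$, Markov's inequality shows that $K$ works at $0$.

For $0<d\le a$, by Theorem~\ref{thm:greedy} it suffices to show that $\alpha(x/r)/\alpha(x)$ is increasing in $x>0$. With $y=1-\alpha(x)$ we have $x=(y^{-k}-1)/k$ and $\alpha'(x)=y^{k+1}$. Hence
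\[
\eta(x):=\frac{x\alpha'(x)}{\alpha(x)}=\frac{y+y^2+\dots+y^k}{k}
\]
is decreasing in $x$. The logarithmic derivative of $\alpha(x/r)/\alpha(x)$ is $(\eta(x/r)-\eta(x))/x$, which is therefore positive.

(ii) If $np\to d\in[b,\infty]$, put $p'=\min\{p,b/n\}$. Then $np'\to b$, and we may couple so that $H\supseteq H_r(n,p')$. By Theorem~\ref{thm:greedy}, w.h.p.\ $\nu(H)\ge(\alpha(b)/r-o(1))N$, while always $\tau(H)\le t_rN$.

(iii) Otherwise $\Pr(\tau(H)>K\nu(H))$ is bounded away from $0$ along some subsequence. Along a further subsequence, $np$ has a limit $d\in[0,\infty]$. Redefining $p$ at the remaining values of $n$ so that $np\to d$, we contradict the assumption that $K$ works at $d$.\qed

\appendix

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

By Proposition~\ref{prop:ranges}(iii), it is enough to show that $K=\ceil{(r+1)/2}$ works on $[0,\infty]$. Below, (i) and (ii) refer to the same proposition, and the bounds on $t_r$ come from Theorem~\ref{thm:turan}.

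\paragraph{The case $r=4$, $K=3$.}
We have $\alpha(9)=1-28^{-1/3}>2/3$, while $\alpha(9/4)=1-(31/4)^{-1/3}<1/2$ and $t_4\le1/2$. So (i) and (ii) apply with $a=b=9$.

\paragraph{The case $r=6$, $K=4$.}
We have $\alpha(7)=1-36^{-1/5}>1/2$, while $\alpha(7/6)=1-(41/6)^{-1/5}<1/3$ and $t_6<1/3$. So (i) and (ii) apply with $a=b=7$.

\paragraph{The case $r=5$, $K=3$.}
Part (i) applies with $a=15/4$, since $\alpha(15/4)=1/2$ and $\alpha(3/4)=1-2^{-1/2}<3/10$. Part (ii) applies with $b=5$, since $21>2.1^4$ gives $3\alpha(5)>11/7>25/16$. For $15/4<d<5$ we have $e^{d/2}<15$, so Theorems~\ref{thm:greedy} and~\ref{thm:prune} give, w.h.p.,
\[
\nu(H)\ge\Big(\frac1{10}-o(1)\Big)N\qquad\text{and}\qquad\tau(H)\le\Big(\frac{75}{256}+o(1)\Big)N.
\]
This suffices because $75/256<3/10$.

\paragraph{The case $r=3$, $K=2$.}
Part (i) applies with $a=3/2$, since $\alpha(3/2)=1/2$ and $\alpha(1/2)=1-2^{-1/2}<1/3$. Part (ii) applies with $b=8$, since $\alpha(8)>3/4$. For $3/2<d<8$, put $y=(1+2d)^{-1/2}<1/2$. By Theorems~\ref{thm:greedy} and~\ref{thm:prune} we need $\frac12(1-\frac{15}{16}e^{-d/2})<\frac23(1-y)$, that is,
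\[
\varphi(d):=(4y-1)e^{d/2}<\frac{45}{16}.
\]
Using $y'=-y^3$, we find
\[
\varphi'(d)=\tfrac12e^{d/2}(1-2y)(4y^2+2y-1).
\]
So on this interval $\varphi$ increases until $y=(\sqrt5-1)/4$ and decreases afterwards. At that point $d=\frac52+\sqrt5<4.8$ and $4y-1=\sqrt5-2<\frac14$. Hence $\varphi(d)<e^{2.4}/4<11.1/4<45/16$.\qed

\section{Proof of Theorem~\ref{thm:large}}\label{app:large}

Let $r\ge6$ and $t=\min\{1/3,8/r\}$, so that $t_r\le t$. Choose $a$ with $\alpha(a/r)=t$. By Proposition~\ref{prop:ranges} with $b=a$, it suffices to show that $\alpha(a)/t>1+\frac1{20}\ln r$.

Put $u=1-(1-t)^k$. From $1+ka/r=(1-t)^{-k}$ we get $1+ka=(1-t)^{-k}(1+ku)$. Therefore $1-\alpha(a)=(1-t)(1-\alpha(u))$, or equivalently
\begin{equation}\label{eq:final}
\frac{\alpha(a)}t=1+\frac{1-t}t\,\alpha(u).
\end{equation}
Here $(1-t)/t\ge\frac23\cdot\frac r8=\frac r{12}$. Also $kt\ge5/3>\ln5$, so $4/5<u<1$, and concavity gives $\alpha(u)\ge u\,\alpha(1)>\frac45\alpha(1)$. Finally, since $1-e^{-z}\ge z/(1+z)$ for $z\ge0$ and $\ln r\le r/3$,
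\[
\alpha(1)=1-e^{-(\ln r)/k}\ge\frac{\ln r}{k+\ln r}\ge\frac{3\ln r}{4r}.
\]
The last term of~\eqref{eq:final} thus exceeds $\frac r{12}\cdot\frac45\cdot\frac{3\ln r}{4r}=\frac1{20}\ln r$.\qed

\begin{remark}\label{rmk:4000}
If $r\ge4000$, then $t=8/r$ and $u\ge1-e^{-7}>0.99$. The last term of~\eqref{eq:final} is then at least
\[
u\cdot\frac{r-8}{k+\ln r}\cdot\frac{\ln r}8>0.99\cdot0.99\cdot1.03>1.
\]
So $\alpha(a)>2t$, and Proposition~\ref{prop:ranges} gives $\tau(H)\le\frac r2\,\nu(H)$ w.h.p., for every $p=p(n)$.
\end{remark}

\end{document}
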